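\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thS}{Theorem S}
\newtheorem*{qA}{Question A}
\newtheorem*{qJ}{Question J}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}\def\G{{\mathbb G}}\def\TT{{\mathbb T}}\def\SG{{\mathbb S}}
\def\B{{\mathbb B}}\def\U{{\mathbb U}}
\def\T{{\bf T}}\def\X{{\bf X}}\def\F{{\cal F}}\def\OO{{\cal O}}
\def\fa{{\mathfrak a}}\def\fd{{\mathfrak d}}\def\fe{{\mathfrak e}}
\def\ff{{\mathfrak f}}\def\fg{{\mathfrak g}}\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}\def\fl{{\mathfrak l}}\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}\def\fr{{\mathfrak r}}\def\ft{{\mathfrak t}}
\def\fu{{\mathfrak u}}
\def\epsilon{\varepsilon}\def\phi{\varphi}\def\leq{\leqslant}\def\geq{\geqslant}
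\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Hom}{Hom}

\title{Hypercyclic tuples in arbitrary algebras of operators on $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shkarin found the least number of operators in a commutative subalgebra of
$L(\C^n)$ which generate a semigroup with a dense orbit. We remove the
commutativity assumption: for every unital subalgebra this number is
determined by a rank condition on commutators. The same criterion holds on
every orbit of every connected complex linear algebraic group. It yields a
closed formula for the least number of generators of a dense subsemigroup of
such a group, or of any finite dimensional unital complex algebra. In
particular, we answer the complex case of a question of Javaheri.
\end{abstract}

\section{Introduction}

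We write $L(\C^n)$ for the algebra of linear operators on $\C^n$. All
subalgebras of $L(\C^n)$ are complex and contain $I$. Topological terms refer
to the Euclidean topology unless the Zariski topology is named. For a tuple
$\T=(T_0,\dots,T_r)$ of operators, $\F_\T$ is the semigroup generated by $I$
and the $T_j$. We call $\T$ {\it hypercyclic} if $\F_\T x$ is dense in $\C^n$
for some $x$. Contrary to the usual convention, {\it the $T_j$ need not
commute}. The least length of a hypercyclic tuple in a subalgebra $\A$ is
denoted by $h(\A)$. It can be finite only if $\A$ is {\it cyclic}, that is,
$\A x=\C^n$ for some $x$.

Commuting hypercyclic tuples were introduced by Feldman \cite{feld}. Their
minimal length is given by the following result of Shkarin
\cite[Theorem~1.2]{shk}.

\begin{thS} If $\A\subseteq L(\C^n)$ is commutative and cyclic and has
$\varkappa$ characters, then $h(\A)=2n-\varkappa+1$.
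\end{thS}

Abels and Manoussos \cite{am} and Ayadi and Marzougui \cite{aym} obtained
further results on abelian semigroups. Without commutativity the picture
changes: Javaheri \cite{j1} constructed a hypercyclic pair of triangular
matrices in every dimension. This leads to our first question.

\begin{qA} What is $h(\A)$ for an arbitrary subalgebra $\A$ of $L(\C^n)\,?$
\end{qA}

A special case concerns semigroups which are themselves dense. Two generators
suffice for connected semisimple Lie groups with finite center (Abels and
Vinberg \cite{av}) and for $L(\C^n)$ (Javaheri \cite{j2}), while the
triangular matrices require exactly $n+1$ (Javaheri \cite{j3}). For dense
sub{\it groups} of connected Lie groups the least number of generators was
computed by Abels and Noskov \cite{an1,an2}. The November 2026 version of
\cite{j3} ends with the following problem, posed over $\R$ and over $\C$.

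\begin{qJ} How many generators are needed for a dense subsemigroup of the
Zariski closure, in the space of matrices, of a connected solvable linear
algebraic group$\,?$ Is the number always the same as for a maximal torus$\,?$
\end{qJ}

We answer both questions over $\C$. For $\X=(X_0,\dots,X_r)$, let $D(\X)$ be
the {\it real} span of the commutators $[X_i,X_j]$, $[X_i,[X_j,X_k]],\dots$
of all lengths $\geq2$.

\begin{theorem}\label{main} For a subalgebra $\A$ of $L(\C^n)$ and an integer
$r\geq0$, the following are equivalent$:$
\begin{itemize}\itemsep-2pt
\item[\rm(a)] $\A$ contains a hypercyclic $(r+1)$-tuple$;$
\item[\rm(b)] some $(r+1)$-tuple in $\A$ has a somewhere dense orbit$;$
\item[\rm(c)] there are $x\in\C^n$, $\X\in\A^{r+1}$ and pairwise orthogonal
idempotents $P_1,\dots,P_s\in\A$ commuting with $X_0$ such that
$$
\bigl(D(\X)+\R iP_1+{\dots}+\R iP_s+\R X_1+{\dots}+\R X_r\bigr)x=\C^n.
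$$
\end{itemize}
\end{theorem}

If $\A$ is commutative and cyclic, then $D(\X)=0$, the vectors $X_jx$ are
arbitrary, and the largest real dimension spanned by the $iP_jx$ is
$\varkappa$. So (c) reads $r\geq2n-\varkappa$, which is Theorem~S. Here is a
non-commutative application.

\begin{corollary}\label{diag} Suppose that $\A$ contains all diagonal
matrices. Let $k$ be the number of rows in which every member of $\A$
vanishes off the diagonal. Then $h(\A)=1+\max\{1,k\}$.
\end{corollary}

The diagonal and the triangular algebras give the values $n+1$ and $2$ of
\cite{feld} and \cite{j1}. We derive Theorem~\ref{main} from a more general
statement. From now on $\G\subseteq GL_n(\C)$ is a connected complex
algebraic group, $\fg\subseteq L(\C^n)$ is its Lie algebra and
$\overline\G$ is its closure in $L(\C^n)$, which is also its Zariski closure.

\begin{theorem}\label{group} Let $\OO\subset\C^n$ be a $\G$-orbit of positive
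dimension and $r\geq0$. The following are equivalent$:$
\begin{itemize}\itemsep-2pt
\item[\rm(a)] there are $\T\in\G^{r+1}$ and $x\in\OO$ such that $\F_\T x$ is
dense in $\OO;$
\item[\rm(b)] there are $\T\in\overline\G^{\,r+1}$ and $x\in\OO$ such that
the closure of $\F_\T x$ contains a non-empty open subset of $\OO;$
\item[\rm(c)] there are $x\in\OO$, $\X\in\fg^{r+1}$ and a compact torus in
$\G$ whose Lie algebra $\fk$ commutes with $X_0$, such that
$\bigl(D(\X)+\fk+\R X_1+{\dots}+\R X_r\bigr)x=\fg x$.
\end{itemize}
In {\rm(a)} the $T_j$ can be taken arbitrarily close to $I$.
\end{theorem}

For $\OO=\G$ the condition can be evaluated explicitly. Let $\fu$ be the Lie
algebra of the unipotent radical of $\G$, and $\fl$ that of a reductive Levi
subgroup. For a simple complex $\fl$-module $V$, let $m_V$ be its
multiplicity in $\fu/[\fu,\fu]$.

\begin{theorem}\label{dense} Let $\G\neq\{I\}$ and
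$\G/[\G,\G]\simeq(\C^*)^k\times\C^u$. The least number of generators of a
dense subsemigroup of $\G$, and also of $\overline\G$, is
$$
1+\max\Bigl\{1,\ k+2u,\ \max_V\Bigl\lceil\frac{m_V}{\dim V}\Bigr\rceil\Bigr\},
$$
where $V$ runs over the non-trivial simple $\fl$-modules.
\end{theorem}

This settles Question~J over $\C$, with no solvability assumption. Its second
part has a negative answer: the group of maps $v\mapsto\lambda v+b$ on $\C^m$
requires $m+1$ generators, while its maximal torus requires two.

\begin{corollary}\label{alg} Let $\A$ be a finite dimensional unital complex
algebra with radical $J$, and $\A/J=L(\C^{n_1})\oplus{\dots}\oplus
L(\C^{n_k})$. Let $m_{jl}$ be the multiplicity in $J/J^2$ of the bimodule of
$n_j\times n_l$ matrices. The least number of generators of a dense
multiplicative subsemigroup of $\A$ is
$$
1+\max\Bigl\{2\dim\bigl(\A/[\A,\A]\bigr)-k,\ \
\max_{j\neq l}\Bigl\lceil\frac{m_{jl}}{n_jn_l}\Bigr\rceil,\ \
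\max_{n_j>1}\Bigl\lceil\frac{m_{jj}}{n_j^2-1}\Bigr\rceil\Bigr\},
$$
where $[\A,\A]$ is the linear span of the commutators. If
$\A\subseteq L(\C^n)$ is cyclic and $\dim\A=n$, this number is $h(\A)$.
\end{corollary}

For example, the block triangular matrices with $k$ diagonal blocks require
exactly $k+1$ generators.

Several of our tools are borrowed. Passing to logarithms and discounting the
compact torus is the method of \cite{shk,am}. Enlarging a semigroup through
its tangent cone is standard in control theory \cite{js,jk}. Contraction of
commutators near the identity goes back to Zassenhaus and Kuranishi, and we
use it as Breuillard and Gelander do in \cite{bg}. The multiplicity count in
Section~5 is of Gasch\"utz type, like the one in \cite{an1,an2}. The main new
difficulty is that a semigroup with a dense orbit may be discrete, so we
cannot argue by showing that its closure is a group.

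\section{Subsemigroups of Lie groups}

In this section $G$ is a connected real Lie group. A {\it tower} from $H$ to
$P$ is a chain $H=H_0\subseteq{\dots}\subseteq H_p=P$ of closed subgroups of
$G$ such that $H_{j-1}$ is normal in $H_j$ and $Q_j=H_j/H_{j-1}$ is
connected. The group $Q_j$ acts on $G/H_{j-1}$ from the right. This action
commutes with $G$, and its orbits are the fibers of the open map
$G/H_{j-1}\to G/H_j$. In a simply connected nilpotent Lie group, successive
normalizers form a tower from any connected subgroup to the whole group.

\begin{lemma}\label{tow1} Suppose there is a tower from $H$ to $P$. If an
open subsemigroup $\Sigma$ of $G$ meets $H$ and $\Sigma P=G$, then
$\Sigma H=G$.
\end{lemma}

\begin{proof} The image of $\Sigma H_{j-1}\cap H_j$ in $Q_j$ is an open
subsemigroup containing $1$, so it is $Q_j$. Hence
$\Sigma H_j\subseteq\Sigma\Sigma H_{j-1}\subseteq\Sigma H_{j-1}$ for all $j$.
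\end{proof}

The next lemma takes us from groups to semigroups. It rests on the familiar
fact that density of minimal points lifts through group extensions.

\begin{lemma}\label{tow2} Suppose there is a tower from $H$ to $P$ and $G/P$
is compact. Let $\Omega\subseteq G/H$ be non-empty, open and relatively
compact. Then there is a compact $C\subseteq G/H$ such that a subsemigroup
$S\ni1$ of $G$ has a dense orbit in $G/H$ whenever
\begin{itemize}\itemsep-2pt
\item[\rm(i)] every $S$-orbit in $G/P$ is dense$;$
\item[\rm(ii)] $Sy$ meets $\Omega$ for every $y\in C;$
\item[\rm(iii)] the group generated by $S$ has a dense orbit in $G/H$.
\end{itemize}
\end{lemma}

\begin{proof} Let $\Omega_j$ be the image of $\Omega$ in $G/H_j$. Put
$C_p=G/P$ and choose successively compact sets $C_{j-1}\supseteq\Omega_{j-1}$
in $G/H_{j-1}$ whose images contain $C_j$. Let $N_j$ be a compact
neighborhood of $1$ in $Q_j$, so that $Q_j=\bigcup_lN_j^l$. Take a compact
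$C$ whose image in $G/H_{j-1}$ contains $C_{j-1}N_j$ for each $j$.

By (ii), $S$ moves each point of $C_{j-1}N_j$ into $C_{j-1}$. Therefore it
moves each point of $C_{j-1}N_j^l$ into $C_{j-1}N_j^{l-1}$, and so each point
lying over $C_j$ into $C_{j-1}$. By downward induction, every $S$-orbit in
$G/H_j$ meets the compact set $C_j$. Zorn's lemma now shows that every
non-empty closed $S$-invariant subset of $G/H_j$ contains a minimal such set.

We claim that the union of the minimal sets is dense in each $G/H_j$. For
$j=p$ this is (i). If $E$ is minimal in $G/H_j$, its preimage in $G/H_{j-1}$
contains a minimal set $E'$, and the image of $E'$ is dense in $E$. The sets
$E'q$ with $q\in Q_j$ are minimal, and their union is dense in the preimage
of $E$. The claim follows by downward induction.

Let $O\subseteq G/H$ be non-empty and open, and put
$O'=\bigcup_{s\in S}s^{-1}O$. If $y\in O'$ lies in a minimal set, that set
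meets $O$ and hence is contained in $O'$. In particular, $Sy\subseteq O'$.
Such points $y$ are dense in $O'$, so $\overline{O'}$ is invariant under $S$.
It is also invariant under $S^{-1}$. By (iii), $\overline{O'}=G/H$. Letting
$O$ run through a countable base and applying the Baire theorem, we obtain a
dense orbit.
\end{proof}

\begin{lemma}\label{nil} Let $G$ be nilpotent and let $G_1,G_2$ be connected
Lie subgroups with $\Lie G_1+\Lie G_2=\Lie G$. Then $G_1G_2=G$.
\end{lemma}

\begin{proof} We may assume that $G$ is simply connected and non-trivial.
Take a central $Z\neq0$ in $\Lie G$. By induction on the dimension,
$G=G_1\exp(\R Z)G_2$. Write $Z=Z_1+Z_2$ with $Z_j\in\Lie G_j$. Then
$[Z_1,Z_2]=0$, so $\exp(\R Z)\subseteq G_1G_2$.
\end{proof}

We need Green's theorem \cite{agh}: if $\Lambda$ is a lattice in a simply
connected nilpotent Lie group $N$, then a one-parameter subgroup of $N$ acts
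minimally on $\Lambda\backslash N$ if and only if it acts minimally on the
torus $N/\Lambda[N,N]$.

Let $\ff$ be the free nilpotent real Lie algebra of class $n$ on $r+1$
generators, $F$ its simply connected group, and $\ff_{ab}=\ff/[\ff,\ff]$.

\begin{lemma}\label{free} For each $\eta\in\ff\setminus[\ff,\ff]$ there are
free generators $\xi_0,\dots,\xi_r$ of $\ff$ with the following properties.
\begin{itemize}\itemsep-2pt
\item[\rm(i)] The interior $F_+$ of the semigroup generated by the
$\exp t\xi_j$, $t\geq0$, satisfies $F_+\exp(\R\eta)=F$.
\item[\rm(ii)] Every compact torus $K$ has topological generators $\tau$
arbitrarily close to $1$ such that, for all $\epsilon>0$, the subgroup
$\Lambda$ of $K\times F$ generated by $(\tau,\exp\epsilon\xi_0)$ and
$(1,\exp\epsilon\xi_j)$, $1\leq j\leq r$, has $\Lambda\exp(\R\eta)$ dense in
$K\times F$.
\end{itemize}
\end{lemma}

\begin{proof} Start with any free generators. Since they generate the Lie
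algebra, $F_+\neq\varnothing$ \cite{js}. Choose $\exp\eta'\in F_+$ such that
the coordinates $c_0,\dots,c_r$ of $\eta'$ in $\ff_{ab}$ are linearly
independent over $\Q$. Each element outside $[\ff,\ff]$ belongs to a free
generating set, so some automorphism takes $\eta'$ to $\eta$. Applying it to
the generators, we may assume $\eta'=\eta$. Then (i) follows from
Lemma~\ref{tow1} with $H=\exp(\R\eta)$ and $P=F$.

Let $u_1,\dots,u_q$ be a basis of the kernel of $\exp:\Lie K\to K$. Put
$\kappa=\sum\kappa_iu_i$ and $\tau=\exp\kappa$, where the $\kappa_i$ are
small and
\begin{equation}\label{indep}
c_0,\dots,c_r,\ -c_0\kappa_1,\dots,-c_0\kappa_q
\end{equation}
are linearly independent over $\Q$. Then $\tau$ generates a dense subgroup of
$K$. The $\exp\epsilon\xi_j$ generate a lattice in $F$, which is free
nilpotent on these generators, and $\Lambda$ is the graph of a homomorphism
from this lattice to $K$. Thus the preimage of $\Lambda$ in
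$(\Lie K)\times F$ is a lattice. Its image in $(\Lie K)\times\ff_{ab}$ has
the basis $(\kappa,\epsilon\xi_0)$, $(0,\epsilon\xi_j)$, $(u_i,0)$. In this
basis $\epsilon\eta$ has the coordinates (\ref{indep}). The theorems of
Kronecker and Green give (ii).
\end{proof}

\section{Properties of adapted tuples}

We use the structure theory of algebraic groups as presented in \cite{borel}.
Let $\TT$ be a maximal torus of $\G$ and $K$ its maximal compact subgroup,
with Lie algebras $\ft$ and $\fk$. Put $\fa=i\fk$, so that
$\ft=\fk\oplus\fa$. We have
$$
\fg=\ft\oplus\fn\oplus\bigoplus_\alpha\fg_\alpha,
$$
where $\alpha$ runs over the non-zero weights of $\ft$, the Cartan subalgebra
$\ft\oplus\fn$ is the centralizer of $\ft$, and $\fn\subseteq\fu$. The
weights are real on $\fa$, and each $\fg_\alpha$ consists of nilpotent
matrices. We call $\X\in\fg^{r+1}$ {\it adapted} to $\TT$ if
$X_0\in\ft\oplus\fn$. We then write
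$$
X_j=s_j+N_j+\sum_\alpha w_{j,\alpha},\qquad
s_j\in\ft,\ \ N_j\in\fn,\ \ w_{j,\alpha}\in\fg_\alpha,\ \ w_{0,\alpha}=0.
$$
Let $\fg(\X)$ be the real Lie algebra generated by $\ft$ and the $X_j$, and
let $\fd(\X)$ be its derived algebra. For $x\in\OO$, the pair $(\X,x)$ is
{\it full} if $\X$ is adapted to some $\TT$ and
\begin{equation}\label{full}
\bigl(\fd(\X)+\fk+\R X_1+{\dots}+\R X_r\bigr)x=\fg x.
\end{equation}

\begin{lemma}\label{interp} If $\X$ is adapted, then $\fg(\X)$ contains all
$N_j$ and $\C w_{j,\alpha}$. Moreover, $D(\X')=\fd(\X)$ for
$\X'=(X_0+s,X_1,\dots,X_r)$ and a suitable $s\in\ft$.
\end{lemma}

\begin{proof} Choose $s$ so that the numbers $\alpha(s_0+s)$ and their
conjugates are non-zero and pairwise distinct. The operator $\ad(X_0+s)$ is
nilpotent on $\ft\oplus\fn$ and has the single eigenvalue $\alpha(s_0+s)$ on
$\fg_\alpha$. By Hermite interpolation, the operator which multiplies one
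$\fg_\alpha$ by a given $z\in\C$ and kills the other summands is a real
polynomial in $\ad(X_0+s)$ without constant term. The same then holds for
$\ad Z$ with $Z\in\ft$. Let $\fg'$ be the real Lie algebra generated by
$\X'$. We get $\C w_{j,\alpha}\subseteq D(\X')$ and
$[\ft,\fg']\subseteq D(\X')$. Hence $\fg(\X)=\ft+\fg'$, and both statements
follow.
\end{proof}

\begin{lemma}\label{equiv} Condition {\rm(c)} of Theorem~$\ref{group}$ holds
if and only if a full pair exists. In that case $r\geq1$, and there is a full
pair for which $w_{1,\alpha}$ lies outside the solvable radical of $\fg$
whenever $\fg_\alpha$ is not contained in that radical.
\end{lemma}

\begin{proof} A full pair gives (c) by Lemma~\ref{interp}. Conversely, let
(c) hold with a compact torus $K'$. The spanning condition survives small
perturbations of $\X$. The centralizer of $K'$ is a connected algebraic
group. Its maximal tori contain $K'$ and are maximal in $\G$, and its Cartan
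subalgebras have dense union in its Lie algebra. So we may perturb $X_0$ to
make $\X$ adapted to some $\TT\supseteq K'$. Since
$D(\X)\subseteq\fd(\X)$, the pair is full.

If $r=0$, then $\fd(\X)=0$ and $\fk x=\fg x$. Then $Kx$ is open and compact
in $\OO$, so $\OO$ is a compact connected complex submanifold of $\C^n$. This
is impossible, since $\dim\OO>0$. Thus $r\geq1$, and a further perturbation
of $X_1$ preserving (c) gives the last statement.
\end{proof}

We attach a group to each adapted tuple. Let $\phi:\ff\to\fn$ be the
homomorphism sending some free generators to $N_0,\dots,N_r$. The
corresponding homomorphism $F\to\G$ is also denoted by $\phi$; its image
commutes with $\TT$. Let $W_\alpha\subseteq\fg_\alpha$ be the complex span of
the vectors $\Ad(\phi(f))w_{j,\alpha}$ with $f\in F$ and $0\leq j\leq r$. The
unipotent groups $\exp(\C w)$, $w\in\bigcup W_\alpha$, generate a connected
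complex algebraic group $M$. Its Lie algebra $\fm$ is generated by the
$W_\alpha$, and it is normalized by $\TT$ and $\phi(F)$. We form the real
algebraic group and the morphism
$$
R=M\rtimes(\TT\times F),\qquad \rho:R\to\G,\quad \rho(m,t,f)=mt\phi(f).
$$
We regard $M$, $\TT$ and $F$ as subgroups of $R$. The group $R$ and its Lie
algebra $\fr=\fm\oplus\ft\oplus\ff$ act on $\C^n$ through $\rho$. Since
$W_\alpha=[\fk,W_\alpha]$, we have $[\fr,\fr]=\fm\oplus[\ff,\ff]$. By
Lemma~\ref{interp}, $d\rho$ maps $\fr$ onto $\fg(\X)$, and hence
$[\fr,\fr]$ onto $\fd(\X)$. Note also that
\begin{equation}\label{ab}
R/MK[F,F]\simeq\fr/([\fr,\fr]+\fk)=\fa\oplus\ff_{ab}.
\end{equation}

\begin{lemma}\label{open} Let $G\supseteq M$ be a connected Lie subgroup of
$R$, and let $x\in\OO$ satisfy $(\Lie G)x=\fg x$. Then $Gx$ is open and dense
in $\OO$ and contains every $y\in\OO$ with $\fr y=\fg y$.
\end{lemma}

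\begin{proof} The connected complex group
$\widetilde R=M\rtimes(\TT\times F_\C)$, where $F_\C$ is the complexification
of $F$, contains $R$ and acts on $\OO$. The set of $y\in\OO$ with
$(\Lie\widetilde R)y=\fg y$ is the complement of a proper complex analytic
subset, so it is open, dense and connected. Being a union of open
$\widetilde R$-orbits, it equals $\widetilde Rx$. Let $L$ be the identity
component of the stabilizer of $x$ in $\widetilde R$. Then
$\Lie G+\Lie L=\Lie\widetilde R$. Lemma~\ref{nil}, applied to
$\widetilde R/M$, gives $\widetilde R=GL$. Thus $Gx=\widetilde Rx$.
\end{proof}

\begin{lemma}\label{obst} Let $\X$ be adapted and $\fr x=\fg x$, but suppose
that $(\X,x)$ is not full. Then there are a linear functional $\ell\neq0$ on
$\fr$, a smooth function $\Phi:Rx\to\R$ and $c\in\R$ such that, for $y\in Rx$
and $Z\in\fr$,
$$
d\Phi_y(Zy)=\ell(Z),\qquad \Phi(e^{X_0}y)=\Phi(y)+c,\qquad
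\Phi(e^{X_j}y)=\Phi(y)\ \ (1\leq j\leq r).
$$
\end{lemma}

\begin{proof} Take a non-zero real functional $\lambda$ on $\fg x$ vanishing
on the left side of (\ref{full}), and put $\ell(Z)=\lambda(Zx)$. By
(\ref{ab}), $\ell$ is the differential of a homomorphism $\psi:R\to\R$. The
stabilizer of $x$ is real algebraic, so it has finitely many components, and
$\ell$ vanishes on its Lie algebra. Hence $\psi$ vanishes on the stabilizer,
and $\Phi(gx)=\psi(g)$ is well defined. It satisfies
$\Phi(gy)=\Phi(y)+\psi(g)$. Lifting the $X_j$ to $\fr$, we obtain the stated
identities with $c=\lambda(X_0x)$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{group}}

In Theorem~\ref{group}, (a) obviously implies (b). We prove the two remaining
implications.

\begin{proof}[Proof that {\rm(b)} implies {\rm(c)}] Let $\T$ and $x$ be as in
(b), and let $B\subseteq\OO$ be a holomorphic coordinate ball in which the
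orbit is dense. Assume that (c) fails, so that no pair is full. For a word
$v$ in the letters $0,\dots,r$, let $v(\T)$ be the corresponding product and
$|v|_0$ the number of zeros in $v$.

We first approximate $\T$ by suitable invertible tuples. For each $\delta$,
consider the space of restrictions to $\OO$ of real polynomials of degree at
most $\delta$. Evaluation at finitely many points $v(\T)x\in B$ is injective
on this space. Injectivity amounts to the non-vanishing of a determinant
which is a real polynomial in the tuple. It therefore holds, with the same
words, on an open dense subset of $\G^{r+1}$. Next, the Cartan subgroups of
$\G$ are connected and nilpotent, and their union contains an open dense set.
So the tuples $(e^{X_0},\dots,e^{X_r})$ with $\X$ adapted to some maximal
torus contain an open dense subset of $\G^{r+1}$. By the Baire theorem, there
are tuples $\T_l\to\T$ of this form such that every real polynomial vanishing
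on $\F_{\T_l}x$ vanishes on $\OO$.

Let $R_l$, with Lie algebra $\fr_l$, be the group attached to the $l$th
adapted tuple. The set $R_lx$ contains $\F_{\T_l}x$ and is semialgebraic of
dimension $\dim_\R\fr_lx$. Its real Zariski closure has the same dimension
and contains $\OO$. Hence $\fr_lx=\fg x$, and Lemma~\ref{obst} provides
$\ell_l$, $\Phi_l$ and $c_l$.

We now pass to the limit. Choose $Z_1,\dots,Z_e\in\fr_l$ such that the $Z_ix$
form a real basis of $\fg x$. Let $\Delta_l(y)$ be the determinant of
$Z_1y,\dots,Z_ey$ in the real coordinates on $B$. By analyticity,
$\Delta_l\not\equiv0$. Where $\Delta_l\neq0$, the function $\Phi_l$ is
defined by Lemma~\ref{open}, and Cramer's rule gives
$d\Phi_l=\omega_l/\Delta_l$ with a $1$-form $\omega_l\not\equiv0$. The vector
fields $y\mapsto Zy$, $Z\in\fg$, form a finite dimensional space. Therefore
$\Delta_l$ and the coefficients of $\omega_l$ lie in a finite dimensional
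space of real analytic functions on $B$ which does not depend on $l$.

Rescaling first $Z_1$ and then $\ell_l$, we may assume that $\Delta_l$ and
$\omega_l$ have norm $1$. Along a subsequence,
$\Delta_l\to\Delta\not\equiv0$ and $\omega_l\to\omega\not\equiv0$. Take a
ball $B'$ with compact closure in $\{\Delta\neq0\}$. After adding constants,
the $\Phi_l$ converge uniformly on $B'$ to a function $\Phi$ with
$d\Phi=\omega/\Delta$. By analyticity, $\Phi$ is not constant.

If $v(\T)x$ and $v'(\T)x$ lie in $B'$, then
$$
\Phi(v(\T)x)-\Phi(v'(\T)x)
=\lim_l\bigl(\Phi_l(v(\T_l)x)-\Phi_l(v'(\T_l)x)\bigr)
=\lim_lc_l\bigl(|v|_0-|v'|_0\bigr).
$$
The left side is non-zero for some $v,v'$, so $c_l$ converges to some $c$.
Thus $\Phi$ maps a dense subset of $B'$ into one coset of $c\Z$. Since $B'$
is connected, $\Phi$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof that {\rm(c)} implies {\rm(a)}] Fix a full pair $(\X,x)$
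as in the last statement of Lemma~\ref{equiv}, and let $R$ be its group.

\medskip\noindent{\it Step 1. A family of subgroups of $R$.} Let $\fh$ be the
Lie algebra of the stabilizer of $x$ in $R$. By (\ref{full}), $\fr x=\fg x$
and the image of $\fh$ in $\fa\oplus\ff_{ab}$ has codimension at most $r$.
The algebra $\fh$ contains the Jordan components of its elements, and the
morphism $R\to\TT\times F/[F,F]$ respects them. So this image has the form
$\fh_1\oplus\fh_2$ with $\fh_1\subseteq\fa$ and $\fh_2\subseteq\ff_{ab}$, and
each element of $\fh_2$ comes from a nilpotent element of $\fh$. Since
$\dim\ff_{ab}=r+1$,
$$
\dim\fh_2\geq1+\dim(\fa/\fh_1).
$$
Thus there is a nilpotent $Y\in\fh$ of the form $Y=Y'+\eta$ with $Y'\in\fm$
and $\eta\in\ff\setminus[\ff,\ff]$. Put $H=\exp(\R Y)$. By the last
inequality, and since $r\geq1$, a generic linear map $a:\ff_{ab}\to\fa$ with
$a(\eta)=0$ satisfies
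\begin{equation}\label{amap}
a(\fh_2)+\fh_1=\fa,\qquad \alpha\circ a\neq0\ \ \text{for all }\alpha.
\end{equation}
Fix such a map, and view it also as a map on $\ff$ and as a homomorphism
$F\to\fa$. For $\nu>0$ put
$$
\theta_\nu(f)=e^{\nu a(f)}f,\qquad G_\nu=KM\theta_\nu(F).
$$
Then $G_\nu$ is a closed connected subgroup of $R$ containing the closed
subgroup $H$, and $G_\nu/M\simeq K\times F$. By (\ref{amap}),
$\Lie G_\nu+\fh=\fr$. So $G_\nu x$ is dense in $\OO$ by Lemma~\ref{open}.
Since $H$ fixes $x$, it suffices to find, for one $\nu$, $r+1$ elements of
$G_\nu$ close to $1$ which generate a semigroup with a dense orbit in
$G_\nu/H$.

Let $\xi_j$ and $F_+$ be given by Lemma~\ref{free} for $\eta$. Put
$$
Z_j^0=\nu a(\xi_j)+\xi_j,\qquad Z_j=Z_j^0+\sum_\alpha w_{j,\alpha}\in\Lie G_\nu.
$$
Let $\Sigma_\nu$ be the closed subsemigroup of $G_\nu$ generated by $K$ and
the $\exp tZ_j$, $t\geq0$. The set of $Z$ such that $\exp tZ\in\Sigma_\nu$
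for all $t\geq0$ is an $\Ad(K)$-invariant closed cone. It is convex by the
Lie product formula. The group $K$ acts on the spaces $\fg_\alpha$ by
distinct non-trivial characters $\chi_\alpha$. Integrating $\Ad(k)Z_j$ over
$K$ against the density $1+z\overline{\chi_\alpha}+\overline z\chi_\alpha$,
we find that the cone contains
\begin{equation}\label{cone}
Z_j^0+zw_{j,\alpha}+\overline zw_{j,-\alpha}\qquad(|z|\leq1/2).
\end{equation}
Here $w_{j,-\alpha}=0$ if $-\alpha$ is not a weight. In particular, the cone
contains each $Z_j^0$, so $\theta_\nu(F_+)\subseteq\Sigma_\nu$.

\medskip\noindent{\it Step 2. There is $f_0\in\exp(\R\eta)$ such that, for
each $m_0\in M$, the point $m_0f_0$ is interior to $\Sigma_\nu$ in $G_\nu$
for all large $\nu$.} Call a sequence $(p_i,j_i,\alpha_i)_{1\leq i\leq q}$
with $p_i\in F$ {\it admissible} if
$$
p_{i-1}^{-1}p_i\in F_+\quad(p_0=1),\qquad \beta_i:=\alpha_i(a(p_i))>0.
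$$
With it we associate the polynomial map
$$
\mu:\C^q\to M,\qquad
\mu(z)=\prod_{i=1}^q\exp\bigl(z_i\Ad(p_i)w_{j_i,\alpha_i}\bigr).
$$
By Lemma~\ref{free}(i), $a(F_+)=a(F)$. Hence, for any $p\in F$ and any
$\alpha$, the set of $p'\in pF_+$ with $\alpha(a(p'))>0$ is open and
non-empty. By analyticity, the vectors $\Ad(p')w_{j,\alpha}$ with $p'$ in
this set span $W_\alpha$. Suppose that the Zariski closure of $\mu(\C^q)$,
which is irreducible, is not $M$. Then it is not stable under right
multiplication by all the groups $\exp(\C\Ad(p')w_{j,\alpha})$ available
after $p_q$, since these generate $M$. So one more term increases its
dimension. In finitely many steps we make $\mu$ dominant.

In the same way we append further terms whose own product is dominant. The
regular values attained by the first product and the values of the second
contain dense Zariski open subsets of $M$. The product of two such subsets is
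$M$. Thus, for the combined sequence, every $m_0\in M$ equals $\mu(z^0)$ for
some $z^0$ at which $\mu$ is a submersion. By Lemma~\ref{free}(i), we can
choose $f_0\in\exp(\R\eta)$ with $p_q^{-1}f_0\in F_+$.

Let $z$ be near $z^0$ and $\nu$ be large. By (\ref{cone}), $\Sigma_\nu$
contains
$$
\sigma_i=\exp\Bigl(e^{-\nu\beta_i}\bigl(\nu Z_{j_i}^0
+z_iw_{j_i,\alpha_i}+\overline{z_i}\,w_{j_i,-\alpha_i}\bigr)\Bigr).
$$
Conjugation amplifies exactly one of the three terms:
$$
e^{\nu a(p_i)}\sigma_ie^{-\nu a(p_i)}
=\exp\bigl(\nu e^{-\nu\beta_i}Z^0_{j_i}+z_iw_{j_i,\alpha_i}
+e^{-2\nu\beta_i}\overline{z_i}\,w_{j_i,-\alpha_i}\bigr).
$$
As $\nu\to\infty$, this tends to $\exp(z_iw_{j_i,\alpha_i})$ in $R$,
uniformly near $z^0$. The product
$\prod_i\theta_\nu(p_i)\sigma_i\theta_\nu(p_i)^{-1}$ lies in
$M\theta_\nu(F)$ and tends to $\mu(z)$. Reading off its $M$- and
$F$-coordinates in $R$, we write it as $\mu_\nu(z)\theta_\nu(u_\nu(z))$,
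where $\mu_\nu\to\mu$ and $u_\nu\to1$ uniformly near $z^0$. For $f$ near
$f_0$ we therefore have
$$
\mu_\nu(z)\,\theta_\nu(u_\nu(z)f)=
\theta_\nu(p_1)\sigma_1\theta_\nu(p_1^{-1}p_2)\sigma_2\cdots
\sigma_q\theta_\nu(p_q^{-1}f)\in\Sigma_\nu.
$$
The continuous maps $(z,f)\mapsto(\mu_\nu(z),u_\nu(z)f)$ converge uniformly
near $(z^0,f_0)$ to the submersion $(z,f)\mapsto(\mu(z),f)$. By Brouwer's
theorem, their images contain a neighborhood of $(m_0,f_0)$ for large $\nu$.
The map $(k,m,f)\mapsto km\theta_\nu(f)$ is a homeomorphism of
$K\times M\times F$ onto $G_\nu$. Since $K\subseteq\Sigma_\nu$ and
$\theta_\nu(f_0)=f_0$, the claim follows.

\medskip\noindent{\it Step 3. Two towers.} The coset $Mf_0$ meets $H$. So we
can fix $\nu$ such that the interior $\Sigma^\circ$ of $\Sigma=\Sigma_\nu$
contains $f_0$ and meets $H$. Write $G=G_\nu$.

Let $\SG$ be the quotient of $\G$ by its solvable radical, and
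$\pi:G\to\SG$ the homomorphism induced by $\rho$. By our choice of the
$w_{1,\alpha}$, the image of $\fm$ contains all root spaces of $\SG$. Hence
$\pi(M)=\SG$. Since $\pi(f_0)=1$, the semigroup $\pi(\Sigma^\circ)$ contains
a neighborhood of $1$, and so
\begin{equation}\label{onto}
\pi(\Sigma^\circ)=\SG.
\end{equation}
Our first tower is $\ker\pi\subseteq G$.

The nilpotent matrix $d\rho(Y)$ belongs to the Lie algebra of the unipotent
radical $\U$ of some Borel subgroup $\B$ of $\G$. Put
$P=G\cap\rho^{-1}(\B)\supseteq\ker\pi$. Then $G/P$ is the flag variety of
$\SG$. It is compact and simply connected, so $P$ is connected. Let
$F_0=\ker a\subseteq F$. Since $\phi(F)\subseteq\U$, we have
$$
N:=MF_0\cap\rho^{-1}(\U)=(M\cap\U)F_0.
$$
This is a closed connected normal subgroup of $P$ containing $H$. It embeds
in $\U\times F$, so it is nilpotent and simply connected. Thus there is a
tower from $H$ through $N$ to $P$. By (\ref{onto}), Lemma~\ref{tow1} applies
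to $(\Sigma^\circ)^{-1}$. It shows that $\Sigma$ moves every point of $G/H$
to the base point. By (\ref{onto}), the same is true in $G/\ker\pi=\SG$.

\medskip\noindent{\it Step 4. The generators.} Take $\tau\in K$ close to $1$
as in Lemma~\ref{free}(ii). For $\epsilon>0$ put
$$
g_0=\tau\exp\epsilon Z_0,\qquad g_j=\exp\epsilon Z_j\quad(1\leq j\leq r).
$$
Let $S$ be the unital semigroup and $\Gamma$ the group generated by the
$g_j$. Note that $Z_0=Z_0^0$ commutes with $K$. The powers of $\tau$ visit
every non-empty open subset of $K$ with bounded gaps. Hence, as
$\epsilon\to0$, powers of $g_0$ approximate any given element of $K$ and any
given $\exp tZ_0$ with $t\geq0$. Powers of $g_j$ approximate $\exp tZ_j$.
Consequently,
\begin{equation}\label{approx}
\text{every open set meeting $\Sigma$ meets $S$ for all sufficiently small
$\epsilon$.}
\end{equation}

We show that $M\subseteq\overline\Gamma$ for all small $\epsilon$ outside a
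countable set. First we check that $\Ad\Gamma$ is real Zariski dense in
$\Ad G$. For $j\geq1$, a polynomial evaluated at $\Ad\exp tZ_j$ is a finite
sum $\sum p_\lambda(t)e^{\lambda t}$. Here the $p_\lambda$ are polynomials
and $\lambda$ lies in the additive group generated by the eigenvalues of
$\ad Z_j$. Excluding countably many $\epsilon$, we may assume that
$\lambda\mapsto e^{\epsilon\lambda}$ is injective on these groups. If the sum
vanishes on $\epsilon\Z$, it then vanishes identically. Similarly, a
polynomial evaluated at $\Ad(k\exp tZ_0)$ has the form
$\sum\chi(k)p_{\chi,\lambda}(t)e^{\lambda t}$, with characters $\chi$ of $K$
and real $\lambda$. The numbers $\chi(\tau)e^{\epsilon\lambda}$ are distinct,
so the sum vanishes identically if it vanishes on the powers of $g_0$. Thus
the Zariski closure of $\Ad\Gamma$ contains $\Ad\Sigma$. It is a group and
$\Sigma^\circ\neq\varnothing$, so it contains $\Ad G$.

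It follows that $\fe=\Lie\overline\Gamma$ is an ideal of $\Lie G$. In a chart
near $1$, the group commutator satisfies
$\|[g,g']\|\leq{\rm const}\,\|g\|\,\|g'\|$. So, if $\tau$ is close enough to
$1$ and $\epsilon$ is small, the iterated commutators of the $g_j$ of length
$l$ tend to $1$ as $l\to\infty$. For some $l$ they all lie in the identity
component of $\overline\Gamma$, which acts trivially on $\Lie G/\fe$. Hence
$\Gamma$ acts on $\Lie G/\fe$ through a nilpotent group. By Zariski density
so does $G$, and the Lie algebra $\Lie G/\fe$ is nilpotent. Since
$W_\alpha=[\fk,W_\alpha]$, we get $W_\alpha\subseteq\fe$ for all $\alpha$.
Thus $M\subseteq\overline\Gamma$.

In particular, $\pi(\Gamma)$ is dense in $\SG$. Lemma~\ref{free}(ii), applied
in $G/M\simeq K\times F$, shows that $\Gamma H$ is dense in $G$.

\medskip\noindent{\it Step 5. Conclusion.} For each of the two towers, take a
relatively compact open neighborhood $\Omega$ of the base point and the
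compact set $C$ of Lemma~\ref{tow2}. These do not depend on $\epsilon$. By
Step~3, (\ref{approx}) and compactness, condition (ii) of that lemma holds
for both towers when $\epsilon$ is small. By Step~4, we can choose such an
$\epsilon$ for which (iii) also holds for both.

For the first tower, (i) is trivial. So $S$ has a dense orbit in $\SG$, which
means that $\pi(S)$ is dense in $\SG$. Then every $S$-orbit in $G/P$ is
dense, which is (i) for the second tower. Hence $S$ has a dense orbit in
$G/H$. By Step~1, the tuple $T_j=\rho(g_j)$ satisfies (a). It is as close to
$(I,\dots,I)$ as we please.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$] Each of (a), (b), (c) forces its
vector $x$ to be cyclic for $\A$. So assume that $\A$ is cyclic. The group
$\G$ of invertible elements of $\A$ is connected and algebraic, with
$\fg=\overline\G=\A$. The cyclic vectors form a connected open dense set
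which is a union of open $\G$-orbits, so they form one orbit $\OO$. It
remains to compare the two conditions (c). Given the $P_j$, the set
$\exp(\sum\R iP_j)$ is a compact torus commuting with $X_0$. Conversely,
given such a torus, its joint spectral projections $P_j$ lie in $\A$ and
commute with $X_0$, and its Lie algebra is contained in $\sum\R iP_j$. Now
Theorem~\ref{group} applies.
\end{proof}

\section{Proof of Theorem~\ref{dense} and the corollaries}

\begin{proof}[Proof of Theorem~$\ref{dense}$] Let $\G$ act on $L(\C^n)$ by
left multiplication, and take $\OO=\G$. Fix $\TT$ with $\ft\subseteq\fl$. By
Theorem~\ref{group} and Lemma~\ref{equiv}, $r+1$ generators suffice, for $\G$
or for $\overline\G$, exactly when $r\geq1$ and some adapted $\X$ satisfies
\begin{itemize}\itemsep-2pt
\item[(I)] $\fg(\X)=\fg$;
\item[(II)] $X_1,\dots,X_r$ span the real space $\fg/([\fg,\fg]+\fk)$.
\end{itemize}
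The space in (II) has dimension $k+2u$. Put $E=\fu/[\fu,\fu]$, and write the
image of $X_j$ in $\fl\ltimes E$ as $b_j+y_j$. Condition (I) implies
\begin{itemize}
\item[(III)] $\ft$ and the $b_j$ generate $\fl$ as a real Lie algebra.
\end{itemize}
If $r\geq\max\{1,k+2u\}$, then (II) and (III) hold for generic adapted $\X$.
For (III) this follows from Lemma~\ref{interp}, once all root components of
$b_1$ are non-zero.

Assume (II) and (III). Let $V^\ft$ be the zero weight space of $V$. We claim
that (I) holds if and only if, for each non-trivial simple $V$, the map
$$
\Theta_V:\Hom_\fl(E,V)\oplus V^\ft\to V^\ft\oplus V^r,\qquad
(\lambda,z)\mapsto\bigl(\lambda(y_j)-b_jz\bigr)_{0\leq j\leq r}
$$
is injective. Suppose that $(\lambda,z)\neq0$ is in the kernel. Then
$\lambda\neq0$ by (III). So $\{b+y:\lambda(y)=bz\}$ is a proper subalgebra of
$\fl\ltimes E$ containing $\ft$ and all $b_j+y_j$, and (I) fails.

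Conversely, suppose that (I) fails. A real subalgebra of the nilpotent
algebra $\fu$ which maps onto $E$ equals $\fu$. Hence the image of $\fg(\X)$
in $\fl\ltimes E$ meets $E$ in a proper real submodule. This submodule is
killed by a real module map $\lambda$ from $E$ onto a simple real module $V$.
By (III), the image of $\fg(\X)$ in $\fl\ltimes V$ is the graph of a cocycle
$\fl\to V$, and this cocycle vanishes on $\ft$.

If $V=\R$ is trivial, the cocycle also vanishes on $[\fl,\fl]$, so it is
zero. Then $\lambda$ defines a non-zero functional on
$\fg/([\fg,\fg]+\ft)$ killing all $X_j$, contrary to (II). Otherwise $V$ is
one of the non-trivial simple complex summands of $E$. Indeed, these remain
simple over $\R$, because a non-zero real submodule $V'$ contains the
non-zero complex submodule $\fl V'$. Moreover, $\lambda$ is complex linear,
since its antilinear part takes values in the invariant vectors of $V$. As
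$H^1(\fl,V)=0$, the cocycle is $b\mapsto bz$ for some $z$, and $z\in V^\ft$.
Thus $\Theta_V(\lambda,z)=0$, which proves the claim.

By (III), $\Theta_V$ maps $0\oplus V^\ft$ injectively onto a subspace of
codimension $r\dim V$. So injectivity forces $m_V\leq r\dim V$. On the other
hand, for a basis $\lambda_1,\dots,\lambda_{m_V}$ of $\Hom_\fl(E,V)$, the
vectors $(\lambda_i(y_j))_j\in V^\ft\oplus V^r$ can be prescribed arbitrarily
without changing the $b_j$. Hence, if $m_V\leq r\dim V$, then $\Theta_V$ is
injective for generic $\X$. Only finitely many $V$ occur in $E$, and the
formula follows.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{alg}$] Embed $\A$ in a matrix algebra
and apply Theorem~\ref{dense} to its group of units. Here $\fu=J$,
$\fl\simeq\A/J$ and $k+u=\dim\A/[\A,\A]$. The non-zero weight spaces of $J^2$
are the spaces $eJ^2e'$, where $e\neq e'$ belong to a complete system of
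primitive orthogonal idempotents. They lie in $[J,J]$, because
$(ea)(be')=[ea,be']$. Hence $J^2/[J,J]$ is a trivial $\fl$-module, and the
$m_V$ can be computed in $J/J^2$. For $j\neq l$, the $n_j\times n_l$ matrices
form a simple module. The $n_j\times n_j$ matrices form the sum of a trivial
module and $\mathfrak{sl}_{n_j}(\C)$. The non-trivial modules so obtained are
pairwise non-isomorphic, which gives the formula. Finally, if $\dim\A=n$ and
$x$ is cyclic, then $A\mapsto Ax$ is a linear isomorphism of $\A$ onto
$\C^n$. So $\F_\T x$ is dense if and only if $\F_\T$ is dense in $\A$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{diag}$] The algebra $\A$ is spanned by
matrix units. Call the $k$ rows in the statement special. The diagonal entry
in a special row is a character of $\A$. Project the equality in
Theorem~\ref{main}(c) onto the special coordinates. The commutators
contribute nothing, and the $iP_jx$ span at most $k$ real dimensions. Hence
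$r\geq k$. Also $r\geq1$ by Lemma~\ref{equiv}.

Conversely, let $r=\max\{1,k\}$, let $\TT$ be the diagonal torus, and put
$x=(1,\dots,1)$ and $X_0=0$. Let $X_1,\dots,X_k$ have as diagonal parts the
diagonal matrix units of the special rows. Let all off-diagonal entries of
$X_1$ which are permitted by $\A$ be non-zero. By Lemma~\ref{interp},
$\fg(\X)=\A$. So $\fd(\X)x$ is the complex span of the non-special basis
vectors. The special coordinates are covered by $\fk x$ and the $X_jx$, and
the pair is full.
\end{proof}

\section{Remarks}

The number $h(\A)$ can be far from both the obvious lower bound and the upper
bound given by Corollary~\ref{alg}. Let $\A\subset L(\C^{m+2})$, $m\geq1$,
consist of the matrices
$$
\begin{pmatrix}\lambda&0&0\\ \alpha&\lambda&0\\ \gamma&\beta&\lambda I_m
\end{pmatrix},\qquad\lambda,\alpha\in\C,\quad\beta,\gamma\in\C^m.
$$
Its only idempotents are $0$ and $I$. The space $D(\X)$ is the real span of
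the vectors $\alpha_j\beta_l-\alpha_l\beta_j$, placed in the position of
$\gamma$. After a real linear change of the tuple, at most two $\alpha_j$ are
non-zero. So $\dim_\R D(\X)\leq\min\{2m,2r-1\}$ for $r\geq1$, and
Theorem~\ref{main}(c) forces $r\geq3$ and $3r\geq2m+4$. These conditions are
sufficient. Take $x=(1,0,0)$, $\alpha_1=1$, $\alpha_2=i$ and $\lambda_3=1$,
let the other $\alpha_j$ and $\lambda_j$ vanish, and choose the $\beta_j$ and
$\gamma_j$ generically. Thus
$$
h(\A)=\max\bigl\{4,\ \lceil(2m+7)/3\rceil\bigr\}.
$$
By comparison, the action on the first two coordinates gives only the lower
bound $4$, while a dense subsemigroup of $\A$ needs $2m+4$ generators.

For invertible tuples, the proof that (b) implies (c) also works for group
words, with $|v|_0$ the exponent sum of the letter $0$. So allowing inverses
never lowers the number of generators in Theorem~\ref{group}. In particular,
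the number in Theorem~\ref{dense} coincides with the topological rank of $\G$
computed in \cite{an2}.

This coincidence fails over $\R$. Two generic maps $t\mapsto at+b$ with $a>0$
generate a dense subgroup of the group of all such maps, but no two generate
a dense subsemigroup. Indeed, one of them would have to be a contraction and
the other an expansion, and then both would preserve a half-line ending at
the fixed point of the expansion. In our proof it is the compact torus, in
(\ref{cone}), which excludes such one-sided behavior. We do not determine the
analogue of $h(\A)$ for non-commutative subalgebras of $L(\R^n)$, and we
leave the real case of Question~J open.

\end{document}
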